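\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hac}{\mathcal H_{\mathrm{ac}}}
\newcommand{\K}{\mathcal K}
\newcommand{\fe}{\mathfrak e}
\newcommand{\Rsp}{R_{\mathrm{sp}}}
\newcommand{\Rdyn}{R_{\mathrm{dyn}}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\title{Reflection probabilities from the continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Schr\"odinger operator on the line, the dynamical and spectral reflection probabilities coincide. Both equal the squared modulus of either diagonal entry of the scattering matrix for the Dirichlet decoupling at the origin. We give a short proof that does not use stationary scattering theory. Integrating the probability current over all times and applying Plancherel's theorem gives the difference of the future and past asymptotic projections. The theorem follows by squaring this difference.
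\end{abstract}

\section{Introduction}

\paragraph{Known results.}
Let $H=-d^2/dx^2+V$ on $L^2(\R)$. Davies and Simon \cite{DS} constructed the projections $P_l^\pm$ and $P_r^\pm$ onto the states that lie far to the left, or far to the right, as $t\to\pm\infty$. These define a dynamical reflection probability. A spectral reflection probability was defined through the Weyl $m$-functions in \cite{GNP,GS}. I know of two proofs that the two agree.

The first is due to Breuer, Ryckman and Simon \cite{BRS}. They construct an eigenfunction expansion in the boundary values of the Weyl solutions. They then identify each asymptotic projection in this expansion by writing it as an Abel limit and using Egorov's theorem to take the Green function to the real axis under an integral.

The second is due to Landon, Panati, Panangaden and Zwicker \cite{LPPZ}, following \cite{JLP} for Jacobi matrices and \cite{CLP} for CMV matrices. Their main theorem \cite[Theorem 2.4]{LPPZ}, for semibounded $H$, also identifies both probabilities with $|s_{ll}|^2=|s_{rr}|^2$. Here $s$ is the scattering matrix of $H$ and its Dirichlet decoupling. The work lies in an explicit formula for $s$. They derive it using the invariance principle, a rank-one resolvent formula, two Abel limits, and a comparison of two approaches to the real axis. Alternatively, one can take the formula from general stationary scattering theory \cite{Y,BMN}.

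\paragraph{What is new.}
We give a simpler proof of all of \cite[Theorem 2.4]{LPPZ}, without assuming semiboundedness. Both earlier proofs compute more than the theorem needs. For orthogonal projections $P$ and $Q$,
\begin{equation}\label{eq:PQP}
PQP=P-P(P-Q)^2P ,
\end{equation}
so it is enough to know the \emph{difference} $P_r^+-P_r^-$. A single projection involves the current through the origin integrated over half of the time axis, which is what brings in resolvents and Abel limits. The difference is the integral over the whole time axis, and Plancherel's theorem evaluates it. In the classical spectral representation of $H$ the result is
\[
P_r^+-P_r^-=\sqrt{T(\lambda)}\begin{pmatrix}0&-i\\ i&0\end{pmatrix},
\]
where $1-T$ is the spectral reflection probability. To my knowledge this identity (Lemma~\ref{lem:flux}) and the resulting proof are new. The proof uses no Abel limit, no Egorov argument, and no stationary formula for the wave operators or for $s$. It does not determine the phases of the entries of $s$, which do not enter the theorem.

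\paragraph{Borrowed ideas.}
Formula \eqref{eq:P} below, which links the projections to the wave operators, is from \cite{JLP,LPPZ}; we include its short proof. The algebra of two projections is classical, see \cite{ASS}. Measuring transmission by a time-integrated current is an old idea in scattering theory, see \cite{CNS}. The use of Plancherel's theorem on a dense set of states is familiar from trace-class scattering theory \cite[Section XI.3]{RS}. The factorization \eqref{eq:factor} is a matrix form of the formula for the spectral density in \cite{BRS}.

\section{Setting and statement}

Let $V\in L^1_{\mathrm{loc}}(\R)$ be real, and let $\tau=-d^2/dx^2+V$ be in the limit point case at $\pm\infty$. This covers the potentials of \cite{LPPZ}, since their form bound on $V_-$ implies $V_-\in L^1_{\mathrm{loc}}$. The operator $H=\tau$ is self-adjoint on
\[
D(H)=\{f\in L^2(\R): f,f'\in AC_{\mathrm{loc}}(\R),\ \tau f\in L^2(\R)\}.
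\]
The index $a$ ranges over $\{l,r\}$. Let $\chi_a$ be the indicator function of $\R_a$, where $\R_l=(-\infty,0)$ and $\R_r=(0,\infty)$. Let $H_a$ be $\tau$ on $L^2(\R_a)$ with a Dirichlet condition at $0$, and put $H_\infty=H_l\oplus H_r$. For $\Im z>0$ let $u_a(z,\cdot)$ be the unique solution of $\tau u=zu$ that lies in $L^2(\R_a)$ and has $u(0)=1$. The Weyl functions are
\[
m_l(z)=-u_l'(z,0),\qquad m_r(z)=u_r'(z,0).
\]
They and their sum are Herglotz functions, so all three have finite nonzero boundary values almost everywhere. For real $\lambda$ we write $m_a=m_a(\lambda+i0)$ and $b_a=\Im m_a$, and we put $S_a=\{\lambda:b_a>0\}$.

\subsection*{Textbook facts used}

Facts (A) and (B) are classical Weyl--Titchmarsh theory; see \cite[Chapter 9]{CL}, \cite[Chapter 9]{Te} or \cite[Section 2]{GZ}. Fact (C) is needed even to define $s$.

\medskip\noindent\textbf{(A)}
For $f\in D(H)$, the Wronskian $\bar ff'-\bar f'f$ tends to $0$ at $\pm\infty$. The absolutely continuous part of $H_a$ is unitarily equivalent to multiplication by $\lambda$ on $L^2(S_a,d\lambda)$.

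\medskip\noindent\textbf{(B) Eigenfunction expansion.}
Let $\Phi(\lambda,x)$ be the row vector of solutions of $\tau u=\lambda u$ with $\Phi(\lambda,0)=(1,0)$ and $\Phi'(\lambda,0)=(0,1)$. Both $\Phi$ and $\Phi'$ are jointly continuous. Let $\Omega$ be the matrix measure in the Herglotz representation of the Weyl matrix
\[
M=\frac1{m_l+m_r}\begin{pmatrix}-1&\frac12(m_l-m_r)\\[2pt] \frac12(m_l-m_r)&m_lm_r\end{pmatrix}.
\]
The map $F\mapsto\int\Phi(\lambda,\cdot)\,d\Omega(\lambda)F(\lambda)$, defined for $F\in L^2(\R,d\Omega)$ of bounded support, extends to a unitary map from $L^2(\R,d\Omega)$ onto $L^2(\R)$. It carries multiplication by $\lambda$ to $H$. The absolutely continuous part of $\Omega$ is $\pi^{-1}\Im M(\lambda+i0)\,d\lambda$.

\medskip\noindent\textbf{(C) Kuroda--Birman theorem} \cite[Theorem XI.9]{RS}.
If $(H-i)^{-1}-(H_\infty-i)^{-1}$ is trace class, then the wave operators
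\[
w_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_\infty}\colon\ \Hac(H_\infty)\to\Hac(H)
\]
exist, are unitary, and intertwine $H_\infty$ and $H$. The hypothesis holds here. Every function in the range of the resolvent difference is an $L^2$ solution of $\tau u=iu$ on each half-line, so the rank is at most two.

\subsection*{The three reflection probabilities}

\emph{Spectral.} Let $\psi_l,\psi_r$ solve $\tau\psi=\lambda\psi$ with Cauchy data $(1,-m_l)$ and $(1,m_r)$ at $0$. For $\lambda\in S_l$, decompose $\psi_r=\alpha\bar\psi_l+\beta\psi_l$ into an incident and a reflected wave, and put $\Rsp=|\beta/\alpha|^2$. Off $S_l$ put $\Rsp=1$. The Cauchy data give $\alpha+\beta=1$ and $\alpha(m_r+\bar m_l)+\beta(m_r+m_l)=0$. Hence, almost everywhere on $\R$,\footnote{This agrees with \cite{BRS} and with the displayed formula for the reflection coefficient in \cite{LPPZ}, where $m_l$ stands for $+u_l'(0)$. The ratio printed in \cite[Definition 2.1]{LPPZ} is $\alpha/\beta$, an evident misprint since $\beta=0$ when $V=0$.}
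\begin{equation}\label{eq:Rsp}
\Rsp=\left|\frac{m_r+\bar m_l}{m_r+m_l}\right|^2=1-T,
\qquad\text{where}\quad T=\frac{4\,b_lb_r}{|m_l+m_r|^2}\in[0,1].
\end{equation}

\noindent\emph{Dynamical.} Let $j$ be any bounded Borel function equal to $0$ near $-\infty$ and to $1$ near $+\infty$. On $\Hac(H)$ put
\[
P_r^\pm=\slim_{t\to\pm\infty}e^{itH}je^{-itH},\qquad P_l^\pm=1-P_r^\pm .
\]
Then $\Rdyn$ is the function on $S_l$ determined by $P_l^+P_l^-P_l^+=\Rdyn(H)P_l^+$, extended by $1$ off $S_l$. Lemma~\ref{lem:P} shows that these definitions make sense.

\medskip\noindent\emph{Scattering.} The operator $s=w_+^*w_-$ on $\Hac(H_\infty)\cong L^2(S_l)\oplus L^2(S_r)$ commutes with $H_\infty$. So $\chi_as\chi_a$ is multiplication by a function $s_{aa}$ on $S_a$. As in \cite{LPPZ}, we put $s_{aa}=1$ off $S_a$.

\medskip
The operator $H$ is called spectrally (respectively dynamically) \emph{reflectionless} on a Borel set $\fe$ if $\Rsp$ (respectively $\Rdyn$) vanishes almost everywhere on $\fe$.

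\begin{theorem}
For almost every $\lambda\in\R$,
\[
\Rdyn(\lambda)=\Rsp(\lambda)=|s_{ll}(\lambda)|^2=|s_{rr}(\lambda)|^2 .
\]
In particular, $H$ is dynamically reflectionless on a Borel set if and only if it is spectrally reflectionless there.
\end{theorem}

\section{Proof}

We first restrict (B) to $\Hac(H)$. Let
\[
B(\lambda)=\bigl(\pi^{-1}\Im M(\lambda+i0)\bigr)^{1/2},\qquad
\K=\{g\in L^2(\R;\C^2): g(\lambda)\in\Ran B(\lambda)\text{ a.e.}\}.
\]
Since $M$ is symmetric, $B(\lambda)$ is a real symmetric matrix. The substitution $g=BF$ turns (B) into a unitary map $U\colon\K\to\Hac(H)$ that carries multiplication by $\lambda$ to $H$.

Let $\K_0$ be the dense subspace of those $g\in\K$ that vanish outside $\{\lambda:|\lambda|+\|B(\lambda)\|\le n\}$ for some $n$. For $g\in\K_0$, the function $Bg$ has bounded support and lies in $L^1\cap L^2$. The state $\varphi=Ug$ lies in $D(H)$, and $\varphi_t=e^{-itH}\varphi$ is given by
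\begin{equation}\label{eq:wave}
\varphi_t(x)=\int e^{-it\lambda}\,\Phi(\lambda,x)B(\lambda)g(\lambda)\,d\lambda .
\end{equation}

The first lemma is the known description of the asymptotic projections.

\begin{lemma}\label{lem:P}
The limits $P_a^\pm$ exist, do not depend on $j$, and satisfy
\begin{equation}\label{eq:P}
P_a^\pm=w_\pm\chi_aw_\pm^* .
\end{equation}
Thus they are orthogonal projections commuting with $H$, and the restriction of $H$ to $\Ran P_a^\pm$ is unitarily equivalent to multiplication by $\lambda$ on $L^2(S_a)$.
\end{lemma}

\begin{proof}
Let $\varphi=w_\pm f$. Since $\chi_a$ commutes with $H_\infty$, as $t\to\pm\infty$ we have
\[
e^{itH}\chi_ae^{-itH}\varphi=e^{itH}e^{-itH_\infty}\chi_af+o(1)\longrightarrow w_\pm\chi_af .
\]
This proves \eqref{eq:P} for $j=\chi_r$. For general $j$, the function $j-\chi_r$ is bounded and has bounded support. In \eqref{eq:wave}, $\varphi_t(x)$ is bounded on this support uniformly in $t$, and it tends to $0$ for each $x$ by the Riemann--Lebesgue lemma. So $\|(j-\chi_r)\varphi_t\|\to0$ for $\varphi\in U\K_0$, and by density for all $\varphi\in\Hac(H)$. The last sentence of the lemma follows from (A) and (C).
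\end{proof}

The second lemma is the main step.

\begin{lemma}\label{lem:flux}
Let $\sigma=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$. Then $U^*(P_r^+-P_r^-)U$ is multiplication by $\sqrt{T(\lambda)}\,\sigma$. Consequently,
\begin{equation}\label{eq:square}
(P_r^+-P_r^-)^2=T(H)\qquad\text{on }\Hac(H).
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in\K_0$ and $\varphi=Ug$. We may differentiate \eqref{eq:wave} in $x$ under the integral, so the Cauchy data at the origin are
\[
\gamma(t):=\begin{pmatrix}\varphi_t(0)\\ \varphi_t'(0)\end{pmatrix}=\int e^{-it\lambda}B(\lambda)g(\lambda)\,d\lambda .
\]
Since $\Im(\bar f\,\tau f)=-\bigl(\Im(\bar ff')\bigr)'$, fact (A) gives the continuity equation
\[
\frac d{dt}\|\chi_r\varphi_t\|^2=2\Im\int_0^\infty\bar\varphi_t\,\tau\varphi_t\,dx
=2\Im\bigl(\overline{\varphi_t(0)}\,\varphi_t'(0)\bigr)=\gamma(t)^*\sigma\gamma(t).
\]
Integrate over $t\in\R$ and apply Plancherel's theorem:
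\begin{equation}\label{eq:planch}
\langle\varphi,(P_r^+-P_r^-)\varphi\rangle=\int\gamma^*\sigma\gamma\,dt=2\pi\int g^*B\sigma B\,g\,d\lambda .
\end{equation}

Every symmetric $2\times2$ matrix $B$ satisfies $B\sigma B=(\det B)\,\sigma$. To find the determinant, take imaginary parts in the formula for $M$:
\begin{equation}\label{eq:factor}
|m_l+m_r|^2\,\Im M=
\begin{pmatrix}b_l+b_r&\Im(m_l\bar m_r)\\ \Im(m_l\bar m_r)&b_l|m_r|^2+b_r|m_l|^2\end{pmatrix}
=N\begin{pmatrix}b_l&0\\0&b_r\end{pmatrix}N^*,
\end{equation}
where $N=\left(\begin{smallmatrix}1&1\\ m_r&-m_l\end{smallmatrix}\right)$. As $\det N=-(m_l+m_r)$, we get $\det\Im M=T/4$. Therefore
\[
2\pi B\sigma B=\sqrt T\,\sigma .
\]

Multiplication by $\sqrt T\sigma$ is bounded, and it preserves $\K$ because $B$ is invertible wherever $T\neq0$. By \eqref{eq:planch}, it has the same quadratic form as $U^*(P_r^+-P_r^-)U$ on the dense subspace $\K_0$. So the two operators are equal. Finally, $\sigma^2=1$ gives \eqref{eq:square}.
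\end{proof}

\begin{proof}[Proof of the theorem]
Since $P_l^+-P_l^-=-(P_r^+-P_r^-)$, equation \eqref{eq:square} gives $(P_a^+-P_a^-)^2=T(H)$ for both values of $a$. By \eqref{eq:PQP} and \eqref{eq:Rsp},
\[
P_a^\pm P_a^\mp P_a^\pm=\bigl(1-T(H)\bigr)P_a^\pm=\Rsp(H)P_a^\pm .
\]
With $a=l$ and the upper signs, this says that $\Rdyn=\Rsp$ almost everywhere on $S_l$. With the lower signs and \eqref{eq:P}, it gives
\[
(\chi_as\chi_a)^*(\chi_as\chi_a)=w_-^*\,P_a^-P_a^+P_a^-\,w_-=\Rsp(H_\infty)\chi_a .
\]
Hence $|s_{aa}|^2=\Rsp$ almost everywhere on $S_a$. Off $S_a$ we have $T=0$ and so $\Rsp=1$. This agrees with the values $s_{aa}=1$ off $S_a$ and $\Rdyn=1$ off $S_l$.
\end{proof}

\paragraph{The other definition of dynamically reflectionless.}
Following \cite{BRS}, the papers \cite{JLP,LPPZ} also define this property by two conditions. The first is that $\fe$ lies, up to a null set, in the essential support of the absolutely continuous spectrum of $H$. By (A) and (C), that support is $S_l\cup S_r$. The second is that $\mathbf 1_\fe(H)P_l^+=\mathbf 1_\fe(H)P_r^-$.

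This version follows from \eqref{eq:square} as well. Any two projections satisfy $(P+Q-1)^2=1-(P-Q)^2$. Taking $P=P_l^+$ and $Q=P_l^-$ gives
\[
(P_l^+-P_r^-)^2=\Rsp(H)\qquad\text{on }\Hac(H).
\]
The operator $P_l^+-P_r^-$ is self-adjoint and commutes with $H$. So the second condition holds exactly when $\Rsp=0$ almost everywhere on $\fe\cap(S_l\cup S_r)$. Since $\Rsp=1$ off $S_l\cup S_r$, both conditions hold exactly when $\Rsp=0$ almost everywhere on $\fe$.

\end{document}
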